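\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mbA}{\mathbb{A}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\msp}{\mathsf{p}}

\title{An elementary proof of stable non-rationality\\ for higher dimensional conic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ahmadinezhad and Okada on very general conic bundles in split $\mbP^2$-bundles over $\mbP^{n-1}$, $n\ge 3$: the nonsingular ones that are neither Fano nor $\mbP^1$-bundles are not stably rational. The proof uses one explicit degeneration in characteristic zero and two classical facts about quadratic forms. It needs no Chow groups, no cohomological invariants and no analysis of singularities.
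\end{abstract}

\noindent\textbf{Keywords.} Stable rationality; conic bundles; Pfister forms; R-equivalence.

\noindent\textbf{Mathematics Subject Classification.} 14E08, 11E81.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A variety $X$ is stably rational if $X\times\mbP^r$ is birational to a projective space for some $r$. Conic bundles over projective space are a natural test for this property, since the base and the general fibre are both rational.

Artin and Mumford \cite{AM} found conic bundle threefolds that are not stably rational. The specialisation method of Voisin \cite{Voisin} and Colliot-Th\'el\`ene--Pirutka \cite{CTP} led to many more in dimensions three \cite{HKT,BB} and four \cite{ABBP}. Ahmadinezhad and Okada \cite[Theorem 1.1]{AO} treated all dimensions, and our purpose is to give a simpler proof of their result. As in their paper, a conic bundle is required to be a Mori fibre space (Definition \ref{def:cb}).

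\begin{Thm}\label{thm:main}
Let $\mcE$ be a sum of three line bundles on $\mbP^{n-1}_{\mbC}$, where $n\ge3$. Write $D$ for the tautological class on $\mbP(\mcE)$ and $F$ for the pullback of the hyperplane class. Let $d\in\mbZ$, let $X\in|2D+dF|$ be very general, and assume that $\pi\colon X\to\mbP^{n-1}$ is a conic bundle.
\begin{itemize}
\item[\rm(1)] When $X$ is singular, it is rational.
\item[\rm(2)] When $X$ is nonsingular and $-K_X$ is not ample, $X$ is not stably rational, unless $\pi$ is a $\mbP^1$-bundle.
\end{itemize}
\end{Thm}

The last clause does not appear in \cite{AO}, but the statement is false without it: $\mcE=\mcO(n)\oplus\mcO\oplus\mcO(-n)$ with $d=0$ is a counterexample. Remark \ref{rem:exception} lists the excluded families. All of them are rational, so Theorem \ref{thm:main} covers every case in which the original statement holds. In particular, the following applications from \cite{AO} are unaffected.

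\begin{Cor}\label{cor}
For $n\ge3$, the following complex varieties are not stably rational:
\begin{itemize}
\item[\rm(1)] a very general divisor of bidegree $(d,2)$ in $\mbP^{n-1}\times\mbP^2$, where $d\ge n$;
\item[\rm(2)] a double cover of $\mbP^{n-1}\times\mbP^1$ with very general branch divisor of bidegree $(2d,2)$, where $2d\ge n$.
\end{itemize}
\end{Cor}

\paragraph{The argument.}
Whatever $\mcE$ and $d$ are, we degenerate $X$ in case (2) to a hypersurface $Z$ with affine equations
\[
u_0\cdots u_{n-1}\,xy=t\bigl(u_0(x+z)^2+u_1(y+z)^2+u_2z^2+\dots+u_{n-1}z^2\bigr),
\qquad \textstyle\sum u_i=1,
\]
where $t$ is a transcendental constant. Call a point of $Z$ over a field $L$ \emph{anisotropic} if no $u_i$ vanishes there and the Pfister form $\bigotimes_{i\ge1}\langle1,u_i/u_0\rangle$ has no nontrivial zero over $L$. A comparison of valuations in the equation shows that anisotropic points cannot approach the hyperplanes $u_i=0$. It follows that no chain of rational curves over $L$ joins an anisotropic point to a point that is not anisotropic. For a suitable $L$ there are smooth points of both kinds, and stable rationality of $X$ would produce a chain between them.

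\paragraph{Relation to earlier work.}
The proof in \cite{AO} follows Koll\'ar and Totaro \cite{Totaro}. It passes to an inseparable double cover in characteristic $2$ and determines its singularities by dimension counts. It then needs a universally $\mathrm{CH}_0$-trivial resolution carrying a differential form, the action of correspondences on such forms, and specialisation of Chow groups. We know of no other proof of the whole theorem; for later results on hypersurfaces in products of projective spaces see \cite{NO,FL1,LX}. Schreieder's method \cite{S1,S2} avoids explicit resolutions, but uses Chow groups, unramified cohomology, and the existence of resolutions or alterations. None of these tools is needed here. Beyond basic facts such as Hensel's lemma, we quote Pfister's theorem on isotropic Pfister forms, Milnor's elementary exact sequence for the Witt group of $L(T)$, and elimination of indeterminacy on a regular surface.

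Several ideas are borrowed. Schreieder \cite{S2}, building on an example of Hassett, Pirutka and Tschinkel \cite{HPT}, uses the same Pfister form. He makes it isotropic locally along the coordinate hyperplanes, and keeps it anisotropic globally by a second degeneration to a bundle with a section. We follow this design; see also Pirutka's formulation in terms of completions \cite{Pirutka}. Hotchkiss \cite[\S3]{Hotchkiss}, in his work on quintics, applies Lemma \ref{lem:hensel}(1) to sums of coordinates and uses a non-diagonal basis to keep degrees low, as we do. Specialising R-equivalence instead of zero-cycles was suggested in \cite[Remarque 1.19]{CTP} and developed in \cite{CT,FL2}. Our contribution is the equation of $Z$, which fits all the linear systems at once, together with the direct argument on the singular scheme $Z$ in Section \ref{sec:aniso}.

\section{Embedded conic bundles}

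In this section the ground field is $\mbC$.

\subsection{Coordinates}

Write $\mcE=\mcO(e_1)\oplus\mcO(e_2)\oplus\mcO(e_3)$ with $e_1\ge e_2\ge e_3$, and let $P=\mbP(\mcE)$ be the bundle of one-dimensional quotients. It is defined over $\mbQ$. Let $u_0,\dots,u_{n-1}$ be coordinates on the base. The summands of $\mcE$ give fibre coordinates $x,y,z$, which are sections of $D-e_1F$, $D-e_2F$, $D-e_3F$. A member $X$ of $|2D+dF|$ is the zero scheme of
\begin{equation}\label{eq:Q}
Q=ax^2+by^2+cz^2+fxy+gxz+hyz,
\end{equation}
where $a,b,c,f,g,h$ are forms in the $u_i$ of respective degrees
\[
\alpha=d+2e_1,\quad \beta=d+2e_2,\quad \gamma=d+2e_3,\quad
\nu=\tfrac{\alpha+\beta}2,\quad \mu=\tfrac{\alpha+\gamma}2,\quad \lambda=\tfrac{\beta+\gamma}2 .
\]
These are integers, $\alpha\ge\beta\ge\gamma$, and a form of negative degree is zero.

\begin{Def}\label{def:cb}
The projection $\pi\colon X\to\mbP^{n-1}$ is a \emph{conic bundle} if it is a Mori fibre space. All we use from this is that $X$ is a normal variety of Picard number $\rho(X)=2$.
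\end{Def}

\subsection{Numerical conditions}

\begin{Lem}\label{lem:num}
Suppose that $\pi$ is a conic bundle.
\begin{itemize}
\item[\rm(1)] If $\gamma<0$ or $\beta\le0$, then $\pi$ has a section and $X$ is rational.
\item[\rm(2)] If $X$ is nonsingular and $\pi$ has a section, then $\pi$ is a $\mbP^1$-bundle.
\item[\rm(3)] If $-K_X$ is not ample, then $\nu\ge n$.
\end{itemize}
\end{Lem}

\begin{proof}
(1) If $\gamma<0$, then $c=0$ and $x=y=0$ is a section. Otherwise $\beta=\gamma=0$, so $b,c,h$ are constants, and a zero of $by^2+hyz+cz^2$ gives a section inside $x=0$. The generic fibre is a normal, hence smooth, conic with a rational point. So $X$ is rational.

(2) Let $\Sigma\subset X$ be the section. It is a Cartier divisor. Since $\rho(X)=2$, it is numerically equivalent to $rD+sF$ with $r,s\in\mbQ$, and intersecting with a general fibre gives $r=1/2$. A line $C$ in a fibre would have $\Sigma\cdot C=1/2$, which is impossible. So all fibres are smooth conics, and $\pi$, having a section, is a $\mbP^1$-bundle.

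(3) We have $K_P=-3D+(e_1+e_2+e_3-n)F$, so adjunction gives
\begin{equation}\label{eq:K}
-K_X=\bigl((D-e_3F)+(n-\nu)F\bigr)|_X .
\end{equation}
The class in brackets is the tautological class of $\mcE(n-\nu-e_3)$. If $\nu<n$, this bundle is a sum of ample line bundles, so the class is ample.
\end{proof}

\begin{Rem}\label{rem:exception}
The exception in Theorem \ref{thm:main}(2) occurs exactly when $(\alpha,\beta,\gamma)=(2\nu,0,-2\nu)$ with $\nu\ge n$. Indeed, suppose that $\pi$ is a $\mbP^1$-bundle and $\nu\ge n$. The discriminant of $Q$ has no zeros, so its degree $\alpha+\beta+\gamma$ is $0$. Hence $\gamma=-2\nu$ and $\lambda=-\alpha/2$ are negative, and $c=h=0$. The discriminant is then $bg^2$ up to a constant, which forces $\beta=0$.

Conversely, for these degrees and general $Q$ we have $c=h=0$, while $b$ and $g$ are nonzero constants. So $X$ is a $\mbP^1$-bundle with section $x=y=0$; it is a rational Mori fibre space. By \eqref{eq:K}, $-K_X$ restricts to $\mcO(n-\nu)$ on this section and is not ample. The assertion $\rho(X)\ge3$ in \cite[Lemma 2.7]{AO} overlooks this case.
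\end{Rem}

\section{Stable non-rationality}

Until the end of the proof of Theorem \ref{thm:num} we assume
\begin{equation}\label{eq:range}
\gamma\ge0,\qquad \beta\ge1,\qquad \nu\ge n\ge3 .
\end{equation}
Then also $\alpha,\mu,\lambda\ge1$. For a field $K$, let $K\{t\}=\bigcup_{e\ge1}K((t^{1/e}))$ be the field of Puiseux series. It is algebraically closed if $K$ is algebraically closed of characteristic $0$. Put
\[
k=\mbC\{t\},\qquad \ell=u_0+\dots+u_{n-1},\qquad m=u_0u_1\cdots u_{n-1},
\]
and let $Z\subset P_k$ be the member of $|2D+dF|$ defined by
\[
Q_0=m\ell^{\nu-n}xy-t\bigl(u_0\ell^{\alpha-1}x^2+u_1\ell^{\beta-1}y^2+\ell^{\gamma}z^2
+2u_0\ell^{\mu-1}xz+2u_1\ell^{\lambda-1}yz\bigr).
\]
The scheme $Z$ may be reducible or nonreduced; this will not matter. Setting $\ell=1$ identifies the open set $(\ell\ne0)$ of $P$ with $\mbA^{n-1}\times\mbP^2$, and there the equation $Q_0=0$ reads
\begin{equation}\label{eq:Z}
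t^{-1}mxy=u_0(x+z)^2+u_1(y+z)^2+u_2z^2+\dots+u_{n-1}z^2 .
\end{equation}

We write $\langle a_1,\dots,a_r\rangle$ for the quadratic form $\sum a_iw_i^2$, where all $a_i\neq 0$. A \emph{Pfister form} is a tensor product of forms $\langle1,a_i\rangle$.

\begin{Def}
Let $L\supset k$ be a field and $\msp\in Z(L)$. If $m(\msp)\ne0$, the coordinates of $\msp$ define a Pfister form over $L$,
\[
\psi_{\msp}=\langle1,u_1/u_0\rangle\otimes\dots\otimes\langle1,u_{n-1}/u_0\rangle .
\]
We call $\msp$ \emph{anisotropic} if $m(\msp)\ne0$ and $\psi_{\msp}$ is anisotropic over $L$.
\end{Def}

For a projective $L$-scheme $Y$, \emph{R-equivalence} is the equivalence relation on $Y(L)$ generated by $\varphi(0)\sim\varphi(1)$ for all $L$-morphisms $\varphi\colon\mbP^1_L\to Y$. In Section \ref{sec:aniso} we find two smooth points of $Z$ that are not R-equivalent. In Section \ref{sec:spec} we show why this obstructs stable rationality.

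\subsection{Anisotropic points}\label{sec:aniso}

We use the following two theorems. Here $L$ is a field of characteristic $\ne2$, and $W$ denotes the Witt group of quadratic forms modulo hyperbolic forms.
\begin{itemize}
\item[(P)] (Pfister; \cite[Theorem X.1.7]{Lam}.) An isotropic Pfister form over $L$ is hyperbolic.
\item[(M)] (Milnor; \cite[Theorem 5.3]{Milnor}, \cite[Theorem IX.3.1]{Lam}.) A class in $W(L(T))$ comes from $W(L)$ if its second residue $\partial_p$ vanishes for every monic irreducible $p\in L[T]$.
\end{itemize}
By its definition, the homomorphism $\partial_p$ factors through the Witt group of the $p$-adic completion of $L(T)$, and it kills every diagonal form whose entries are $p$-adic units. We also need a standard consequence of Hensel's lemma.

\begin{Lem}\label{lem:hensel}
Let $E$ be a field, complete for a discrete valuation $v$ of residue characteristic $0$, and let $\psi=\langle a_1,\dots,a_r\rangle$ be a form over $E$.
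\begin{itemize}
\item[\rm(1)] If $\psi$ is anisotropic, then $v(\sum a_iw_i^2)=\min_i v(a_iw_i^2)$ for all $w\in E^r$.
\item[\rm(2)] If the $a_i$ are units, then $\psi$ is anisotropic if and only if its reduction is.
\end{itemize}
\end{Lem}

\begin{proof}
(1) Suppose that $v(\psi(w))>v(a_jw_j^2)$ for some $j$. By Hensel's lemma, $1-\psi(w)/(a_jw_j^2)=\varepsilon^2$ for a unit $\varepsilon$. Replacing $w_j$ by $\varepsilon w_j$ gives a nontrivial zero of $\psi$.

(2) A nontrivial zero of $\psi$ can be scaled so that it reduces to a nontrivial zero. The other implication follows from (1).
\end{proof}

The equation of $Z$ was chosen to make the next lemma true.

\begin{Lem}\label{lem:key}
Let $E\supset k$ be a field, complete for a discrete valuation $v$ that is trivial on $k$. At an anisotropic point $\msp\in Z(E)$, all the ratios $u_i/u_0$ are units.
\end{Lem}

\begin{proof}
The form $\langle u_0,\dots,u_{n-1}\rangle$ is a subform of $u_0\psi_{\msp}$, so it is anisotropic. Its value at $(1,\dots,1)$ is $\ell$. Thus $\ell\neq0$ and we may take $\ell=1$; Lemma \ref{lem:hensel}(1) then gives $v(u_i)\ge0$ for all $i$. We have to show that $v(m)=0$.

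Scale $(x,y,z)$ so that $\min\{v(x),v(y),v(z)\}=0$. By Lemma \ref{lem:hensel}(1), applied to the right side of \eqref{eq:Z},
\begin{equation}\label{eq:min}
v(mxy)=\min\bigl\{v(u_0(x+z)^2),\ v(u_1(y+z)^2),\ v(u_2z^2),\ \dots,\ v(u_{n-1}z^2)\bigr\}.
\end{equation}

Suppose that $z$ is not a unit. By the symmetry $(u_0,x)\leftrightarrow(u_1,y)$ of \eqref{eq:min}, we may assume that $x$ is a unit. Then $x+z$ is a unit and $v(mxy)\le v(u_0)$, so $u_1$ and $y$ are units. Hence $u_1(y+z)^2$ is a unit, and \eqref{eq:min} gives $v(m)=0$.

Suppose that $z$ is a unit. Then $v(mxy)\le v(u_2)$, so $x$, $y$ and all $u_i$ with $i\ne2$ are units. If $n\ge4$, the term $u_3z^2$ gives $v(m)=0$. If $n=3$ and $v(m)>0$, then $x+z$ and $y+z$ are non-units by \eqref{eq:min}. So $xy/z^2$ reduces to $1$, and $xy$ is a square in $E$. Since $-t^{-1}$ is a square in $k$, equation \eqref{eq:Z} exhibits a nontrivial zero of $\langle u_0,u_1,u_2,u_0u_1u_2\rangle\cong u_0\psi_{\msp}$. This is a contradiction.
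\end{proof}

\begin{Prop}\label{prop:inv}
Let $L\supset k$ be a field. A point of $Z(L)$ that is R-equivalent on $Z_L$ to an anisotropic point is anisotropic.
\end{Prop}

\begin{proof}
Let $\varphi\colon\mbP^1_L\to Z_L$ be a morphism with $\varphi(0)$ anisotropic. It suffices to show that $\varphi(1)$ is anisotropic. The generic point of $\mbP^1_L$ gives a point $\xi\in Z(L(T))$ with $m(\xi)\ne0$. Put $\psi=\psi_\xi$.

Let $p\in L[T]$ be monic and irreducible. Over the $p$-adic completion, either $\psi$ is isotropic, hence hyperbolic by (P), or its entries are units by Lemma \ref{lem:key}. In both cases $\partial_p\psi=0$. By (M), $\psi$ is Witt equivalent over $L(T)$ to an anisotropic form $\theta$ defined over $L$, a priori possibly of dimension zero.

At $T=0$ the entries of $\psi$ are units, and its reduction $\psi_{\varphi(0)}$ is anisotropic. By Lemma \ref{lem:hensel}(2), $\psi$ is anisotropic, so $\dim\theta>0$. By the same lemma, $\theta$ stays anisotropic over $E=L((T-1))$. Thus $\psi$ is not hyperbolic over $E$, and by (P) it is anisotropic over $E$. Lemma \ref{lem:key} shows that the $u_i/u_0$ are units at $T=1$. Therefore $m(\varphi(1))\ne0$, and the reduction $\psi_{\varphi(1)}$ is anisotropic by Lemma \ref{lem:hensel}(2).
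\end{proof}

\begin{Lem}\label{lem:points}
Let $K=\mbC(\mbP^{n-1})$ and $L=K\{t\}\supset k$. Then $Z_L$ has two smooth $L$-points of which exactly one is anisotropic.
\end{Lem}

\begin{proof}
Take any $u\in K^n$ with $\ell=1$ and $m\ne0$, and put $x=1$, $z=0$. Then $Q_0=my-t(u_0+u_1y^2)$. By Hensel's lemma this has a root $y\in tK[[t]]$, at which $\partial Q_0/\partial y=m-2tu_1y\ne0$. We obtain a smooth point $\msp\in Z(L)$ above $u$.

For $u=(1/n,\dots,1/n)$, the form $\psi_{\msp}=\langle1,\dots,1\rangle$ is isotropic, since $\sqrt{-1}\in L$.

Now let $u$ be the generic point of $\mbP^{n-1}$, so that the $s_i=u_i/u_0$ are independent variables generating $K$. Then $\psi_{\msp}(w)=\sum_I\bigl(\prod_{i\in I}s_i\bigr)w_I^2$, with $I$ running over the subsets of $\{1,\dots,n-1\}$. If the $w_I$ are polynomials in the $s_i$, the lexicographically leading monomials of the nonzero summands have different exponent vectors modulo $2$, so they cannot cancel. Hence $\psi_{\msp}$ is anisotropic over $K$. By Lemma \ref{lem:hensel}(2) it is anisotropic over every $K((t^{1/e}))$, and so over $L$.
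\end{proof}

\subsection{Specialisation of rational curves}\label{sec:spec}

The next lemma is a form of the known specialisation of R-equivalence, due to Madore and Koll\'ar; see \cite{Kollar}, \cite[\S4]{CT} and \cite[Lemma 2.8, Proposition 2.20]{FL2}. We include the proof, which requires nothing of the special fibre away from the two given points.

\begin{Lem}\label{lem:spec}
Let $L$ be a field, $A=L[[\tau]]$ and $M=L((\tau))$. Let $\mcX$ be a projective $A$-scheme whose generic fibre $V$ is a variety that is stably rational over $M$. If $\mcX$ is smooth over $A$ at two $L$-points $\msp_0,\msp_1$ of the special fibre $\mcX_L$, then these points are R-equivalent on $\mcX_L$.
\end{Lem}

\begin{proof}
Choose a dense open set $U'\subset V\times\mbA^r$ isomorphic to an open subset of an affine space, and let $U\subset V$ be its image, which is open. As $M$ is infinite, every $M$-point of $U$ lifts to an $M$-point of $U'$. Joining two lifts by a line and projecting to the projective variety $V$, we see that any two points of $U(M)$ are the images of $0$ and $1$ under a morphism $\mbP^1_M\to V$.

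Let $N=\dim V$. A neighbourhood of $\msp_i$ in $\mcX$ has an \'etale map to $\mbA^N_A$ sending $\msp_i$ to the origin. By Hensel's lemma, the sections of $\mcX$ through $\msp_i$ map bijectively onto $(\tau A)^N$, which is Zariski dense in $\mbA^N_M$. Since $\dim(V\setminus U)<N$, one of these sections, say $\sigma_i$, has its generic point in $U$.

We thus get a rational map $\mbP^1_A\dashrightarrow\mcX$ which on the generic fibre sends $i$ to $\sigma_i$, for $i=0,1$. A rational map from a regular two-dimensional $A$-scheme of finite type to a proper $A$-scheme becomes a morphism after finitely many blow-ups of closed points \cite[Tag 0C5H]{Stacks}. Let $S\to\mcX$ be the resulting morphism. The sections $0$ and $1$ of $\mbP^1_A$ lift to $S$, and the lifts map to $\sigma_0$ and $\sigma_1$. So $\msp_0$ and $\msp_1$ are images of $L$-points of the special fibre $S_L$.

It remains to see that all $L$-points of $S_L$ are R-equivalent. This holds for $\mbP^1_L$, and it is preserved by each blow-up. Indeed, a nonconstant map from $\mbP^1_L$ to the special fibre lifts to the blow-up. Moreover, two distinct $L$-points with the same image lie on the exceptional curve over an $L$-point, and this curve is $\mbP^1_L$.
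\end{proof}

\subsection{Proofs of the theorem and the corollary}

We first prove the numerical form of the result, which corresponds to \cite[Theorem 3.9]{AO}.

\begin{Thm}\label{thm:num}
Assume \eqref{eq:range}. If the complex coefficients of the polynomial $Q$ in \eqref{eq:Q} are algebraically independent over $\mbQ$, then $X=(Q=0)$ is not stably rational. In particular, a very general member of $|2D+dF|$ is not stably rational.
\end{Thm}

\begin{proof}
Let $\Omega=k\{\tau\}$. The coefficients of $Q_0$ lie in $\mbZ[t]$, and $t,\tau$ are algebraically independent over $\mbC$. So the coefficients of $Q_0+\tau Q$ are algebraically independent over $\mbQ$. Both $\mbC$ and $\Omega$ are algebraically closed fields of characteristic $0$ with the cardinality of the continuum. Hence there is a field isomorphism $\mbC\to\Omega$ carrying $Q$ to $Q_0+\tau Q$.

Suppose that $X$ is a stably rational variety. Then $(Q_0+\tau Q=0)$ is stably rational over $\Omega$, hence over $k((\tau^{1/e}))$ for some $e$. It is therefore stably rational over $L((\tau^{1/e}))$, where $L$ is the field of Lemma \ref{lem:points}. Put $A=L[[\tau^{1/e}]]$ and
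\[
\mcX=(Q_0+\tau Q=0)\subset P_A .
\]
The special fibre is $Z_L$. At the two points of Lemma \ref{lem:points} we have $\partial Q_0/\partial y\ne0$, so $\mcX$ is smooth over $A$ there. By Lemma \ref{lem:spec} the two points are R-equivalent. Exactly one of them is anisotropic, which contradicts Proposition \ref{prop:inv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) If $\gamma\ge0$, the terms $ax^2$, $by^2$, $cz^2$ show that $|2D+dF|$ has no base points, and $X$ is nonsingular by Bertini's theorem. So a singular $X$ has $\gamma<0$, and it is rational by Lemma \ref{lem:num}(1).

(2) Suppose that $\pi$ is not a $\mbP^1$-bundle. Parts (1) and (2) of Lemma \ref{lem:num} give $\gamma\ge0$ and $\beta\ge1$, and part (3) gives $\nu\ge n$. Thus \eqref{eq:range} holds, and Theorem \ref{thm:num} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply Theorem \ref{thm:num} with $(\alpha,\beta,\gamma)=(d,d,d)$ for (1) and $(2d,2d,0)$ for (2). In the second case $c$ is a constant, and completing the square in $z$ presents $X$ as a double cover of $\mbP^{n-1}\times\mbP^1$ with very general branch divisor of bidegree $(2d,2)$.
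\end{proof}

\end{document}
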